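\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
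\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Derived categories of surfaces]{The Noetherian and Jordan-H\"older properties for derived categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Noetherian property for semiorthogonal decompositions on every smooth complex projective surface $X$ with $p_g>0$ or $q>0$, with an explicit bound for the number of components. If, in addition, $X$ is not ruled and the morphism to its minimal model has reduced fibres, we prove the Jordan-H\"older property: every maximal decomposition consists of the derived category of the minimal model and of exceptional objects.
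\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

One would like to extract birational invariants of a smooth projective variety $X$ from the indecomposable pieces of $\Db(X)$. Two questions come first. Do such pieces exist, that is, does every chain of admissible subcategories become stationary (the \emph{Noetherian property})? And are the pieces unique up to order and equivalence (the \emph{Jordan-H\"older property})?

B\"ohning, Graf von Bothmer and Sosna \cite{BBS} showed that uniqueness fails on the classical Godeaux surface. Other counterexamples followed \cite{Kuz,Krah,HW}. Existence was left open in \cite{BBS}, and the statement there about Clemens-Griffiths components is conditional on it. The difficulty is that phantom categories \cite{BBKS,GO,Krah} are invisible to $\mathrm{K}_0$ and to Hochschild homology, so these invariants do not bound the length of a chain. For surfaces, the Noetherian property has therefore been obtained by first excluding phantoms. This was done for del Pezzo surfaces, and for blow-ups in distinct points of surfaces with globally generated canonical bundle, in \cite{Pir1}; for surfaces with a smooth anticanonical curve in \cite{BK,MXY}; and for minimal surfaces with $p_g>0$, whose derived categories are indecomposable, in \cite{KO,Pir2}.

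Our first result bounds the length of a decomposition without deciding whether phantoms exist. It covers all surfaces except those with $p_g=q=0$. If $\kappa(X)\ge0$, let $\ell(X)$ be the number of exceptional curves of $X\to X_{\min}$, each counted with its multiplicity in the scheme-theoretic fibre. If $X$ is ruled over a curve of positive genus, count the components of the singular fibres in the same way.\smallskip

\noindent\textbf{Theorem \ref{tNoether}.} \textit{Let $X$ be a smooth projective surface with $p_g>0$ or $q>0$. A semiorthogonal decomposition of $\Db(X)$ has at most $2\ell(X)+2$ nonzero components. In particular, $\Db(X)$ has the Noetherian property.}\smallskip

The second result is a counterpart to the example of \cite{BBS}.\smallskip

\noindent\textbf{Theorem \ref{tJH}.} \textit{Let $X$ be a smooth projective surface with $\kappa(X)\ge 0$ and with $p_g>0$ or $q>0$. Assume that the fibres of $X\to X_{\min}$ are reduced. Then every maximal semiorthogonal decomposition of $\Db(X)$ consists of one component equivalent to $\Db(X_{\min})$ and of $\rho(X)-\rho(X_{\min})$ exceptional objects. In particular, $\Db(X)$ has the Jordan-H\"older property.}\smallskip

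The fibres are reduced if and only if no intersection point of two exceptional curves is blown up. Apart from this, the tree of infinitely near points is arbitrary. We do not know whether this hypothesis can be dropped. The Noetherian property for surfaces with $p_g=q=0$, such as the Godeaux surface, is not settled here.

The closest earlier work is that of Pirozhkov \cite{Pir1,Pir2}, from which we take the idea of studying projections of skyscraper sheaves to subcategories supported on curves. The preprint \cite{Kri} asserts that every admissible subcategory supported on the exceptional locus of a birational morphism of surfaces is generated by an exceptional collection. Its proof rests on \cite[Lem.~2.1]{Kri}, which is false: by iteration it would give the same conclusion inside any category with a full exceptional collection, contrary to \cite{Kuz,Krah}. We do not use \cite{Kri}. For reduced fibres its assertion follows from the results below.

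Section \ref{sSupports} reduces both theorems to subcategories supported on a fixed curve. Section \ref{sEuler} introduces an Euler form without signs and proves Theorem \ref{tNoether}. Section \ref{sReduced} constructs exceptional objects on reduced fibres, and Section \ref{sJH} deduces Theorem \ref{tJH}.

\section{Semiorthogonal decompositions and their supports}\label{sSupports}

We work over $k=\IC$, and $X$ is a smooth connected projective surface.

\begin{definition}
A full triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. A sequence $\cA_1,\dots,\cA_N$ of admissible subcategories is \emph{semiorthogonal} if $\RHom(\cA_j,\cA_i)=0$ for $j>i$. It is a \emph{semiorthogonal decomposition} if it also generates the ambient category. A decomposition is \emph{maximal} if its components are nonzero and have no nontrivial decompositions.
\end{definition}

\begin{definition}
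A category has the \emph{Noetherian property} if it has no infinite strictly increasing chain of admissible subcategories. It has the \emph{Jordan-H\"older property} if, moreover, any two maximal decompositions have the same components up to order and equivalence.
\end{definition}

\begin{notation}
For an admissible $\cA\subset\Db(X)$ let $\pr_{\cA}$ be the left adjoint of the inclusion. Thus every object $Q$ lies in a triangle $D\to Q\to\pr_{\cA}Q$ with $D\in{}^{\perp}\cA$. The union $\Supp\cA$ of the supports of all objects of $\cA$ is closed, being the support of a classical generator. We say that $\cA$ is \emph{torsion} if $\Supp\cA\ne X$. Note that $\cA$ is the orthogonal sum of admissible subcategories supported on the connected components of $\Supp\cA$.

We write $\cE^i(F,G)=\cH^i(\sRHom(F,G))$. A sheaf or module with support of dimension at most one is \emph{pure} if it has no nonzero submodule of finite length.
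\end{notation}

\begin{lem}\label{lExt}
Let $F,G\in\Db(X)$ with $\dim(\Supp F\cap\Supp G)\le1$.
\begin{enumerate}
\item If $\RHom(F,G)=0$, then all sheaves $\cE^i(F,G)$ are acyclic, and hence pure.
\item There are exact sequences
\[
0\to\mathcal{E}xt^2(\cE^{2-i}(F,G),\cO)\to\cE^i(G,F)\to\mathcal{E}xt^1(\cE^{1-i}(F,G),\cO)\to0 .
\]
In particular, $\cE^\bullet(G,F)$ is pure wherever $\cE^\bullet(F,G)$ is.
\item Suppose that $G\in\cA$ and $F=\pr_{\cA}Q$, where $S=\Supp Q\cap\Supp G$ is finite. Then $\cE^i(F,G)$ is pure outside $S$, and
\[
H^1(\cE^i(F,G))=0,\qquad H^0(\cE^i(F,G))=\Ext^i(F,G)=\Ext^i(Q,G).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The local-to-global spectral sequence reduces to exact sequences
\[
0\to H^1(\cE^{i-1}(F,G))\to\Ext^i(F,G)\to H^0(\cE^i(F,G))\to0 ,
\]
which gives (1). Part (2) is the spectral sequence for the derived dual of $\sRHom(F,G)$. Its left term has finite length and vanishes where $\cE^{2-i}(F,G)$ is pure, and its right term is pure.

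For (3) use the triangle $D\to Q\to F$. The sheaves $\cE^i(Q,G)$ have finite length, and the sheaves $\cE^i(D,G)$ are pure and acyclic by (1). The long exact sequence therefore breaks up into
\[
0\to\cE^{i-1}(D,G)\to\cE^i(F,G)\to\cE^i(Q,G)\to0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lPoints}
Let $\cA$ be admissible. If $y\in\Supp\cA$, then $y\in\Supp\pr_{\cA}\cO_y$. If $\cA$ is torsion, then the support of an object of $\cA$ has no isolated points.
\end{lem}

\begin{proof}
By adjunction $\pr_{\cA}\cO_y\ne0$. The map $\cO_y\to\pr_{\cA}\cO_y$ corresponds to the identity, so it is nonzero. If $\cA$ is torsion, the cone $D\in{}^\perp\cA$ of $\cO_X\to\pr_{\cA}\cO_X$ has support $X$. For $G\in\cA$ the sheaf $\cE^\bullet(D,G)$ is pure and has the same support as $G$.
\end{proof}

Part (1) of the next statement is the argument of Kawatani and Okawa \cite{KO}. Part (2) is a variant of a theorem of Pirozhkov \cite{Pir2}. We use that admissible subcategories are stable under tensoring with $\Pic^0(X)$, see \cite[Thm.~1.4]{KO}.

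\begin{prop}\label{pNonRuled}
Let $\kappa(X)\ge0$.
\begin{enumerate}
\item If $p_g>0$ or $q>0$, then every semiorthogonal decomposition of $\Db(X)$ has exactly one component which is not torsion.
\item The support of a torsion admissible subcategory is the exceptional locus of a birational morphism $f\colon X\to W$ to a smooth projective surface. In particular, it is contracted by $X\to X_{\min}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There are $L\in\Pic^0(X)$ and $0\ne s\in H^0(\omega_X\otimes L)$. This is clear if $p_g>0$. Otherwise $\chi(\cO_X)\ge0$ forces $q=1$ and $\chi(\cO_X)=0$. For the Albanese fibration $a$, the sheaf $a_*\omega_X$ is then a nonzero vector bundle of Euler characteristic zero on an elliptic curve. Its Fourier-Mukai transform is nonzero, so some twist of degree zero has a section.

Let $\Db(X)=\langle\cC,\cD\rangle$, let $s(y)\ne0$, and consider the decomposition triangle $D\to\cO_y\to C\to D[1]$. By Serre duality and invariance under $\Pic^0$ we have $\Hom(C,D\otimes\omega_X\otimes L[1])=0$. Hence $C\to D[1]$ vanishes where $s\neq0$. There $\cO_y\simeq C\oplus D$, so $C$ or $D$ vanishes near $y$. Thus $\cO_y$ lies in one of $\cC,\cD$, and $y$ is not in the support of the other. A decomposition with two components of full support could be regrouped so as to contradict this.

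(2) Let $Z=\Supp\cA$. Contract $(-1)$-curves in $Z$ and in its successive images as long as possible. This gives $f\colon X\to W$, with exceptional locus in $Z$, such that $K_W\cdot C\ge0$ for all curves $C\subset f(Z)$. We must show that there is no such curve.

Otherwise take a general point $y$ of its strict transform, and put $T=\pr_{\cA}\cO_y$ and $F=\mathrm{R}f_*T$. By Lemma \ref{lPoints}, $\Supp F$ contains $C$. By Lemma \ref{lExt}(3) and the Leray spectral sequence, the cohomology sheaves of $\mathrm{R}f_*\sRHom(T,T)$ have no $H^1$. They map to the sheaves $\cE^i(F,F)$, isomorphically outside a finite set. So the maximal pure quotients $\overline{\cE}{}^i$ of the $\cE^i(F,F)$ have no $H^1$ either. The identity is a nonzero section of $\overline{\cE}{}^0$, whence $\sum_i\chi(\overline{\cE}{}^i)>0$.

On the other hand, $\overline{\cE}{}^i\simeq\mathcal{E}xt^1(\overline{\cE}{}^{1-i},\cO_W)$ by Lemma \ref{lExt}(2). Serre duality gives $\chi(\overline{\cE}{}^i)=-\chi(\overline{\cE}{}^{1-i}\otimes\omega_W)$, and therefore
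\[
2\sum_i\chi(\overline{\cE}{}^i)=-K_W\cdot\sum_ic_1(\overline{\cE}{}^i)\le0 .
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{pRuled}
Let $\pi\colon X\to C$ be a fibration with general fibre $\IP^1$ over a curve of positive genus. A semiorthogonal decomposition of $\Db(X)$ has at most two components which are not torsion. Every torsion admissible subcategory is supported on the singular fibres.
\end{prop}

\begin{proof}
Let $\cA$ be admissible, $A\in\cA$ and $B\in{}^\perp\cA$. All twists of $\mathrm{R}\pi_*\sRHom(B,A)$ by $\Pic^0(C)$ are acyclic. By Mukai's equivalence for the Jacobian, this complex is zero. So the derived restrictions of $B$ and $A$ to a smooth fibre $F\simeq\IP^1$ are semiorthogonal. If $B$ has full support, then $B|_F$ has a shifted line bundle $\cO(m)$ as a summand, and $A|_F$ must be a sum of shifts of $\cO(m-1)$. This excludes three components of full support.

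Suppose that $\cA$ is torsion and that its support meets $F$. By the above, $\Supp\cA$ contains every smooth fibre which it meets. So it has no horizontal component and $F$ is one of its connected components. We may assume $\Supp\cA=F$. For $0\neq A\in\cA$, the cone of a local equation of $F$ acting on $A$ is the direct image of $A|_F$. Hence $\cO_F(m-1)\in\cA$. Since $F^2=0$, every line bundle $L$ satisfies $\chi(L,\cO_F(m-1))=\chi(\pr_{\cA}L,\cO_F(m-1))=0$, which is absurd.
\end{proof}

\section{An Euler form without signs}\label{sEuler}

The length of an exceptional sequence is bounded because its Gram matrix for the Euler form is triangular with nonzero diagonal, while the Euler form has finite rank. We imitate this with a form that does not vanish on phantoms.

\begin{definition}
For $F,G\in\Db(X)$ supported on a curve $Z$ put
\[
h(F,G)=\sum_i\chi\bigl(\cE^i(F,G)\bigr)\,z^i\ \in\IZ[z^{\pm1}].
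\]
\end{definition}

At $z=-1$ this is the Euler form. The form $h$ is additive for direct sums, and $h(F[1],G)=h(F,G[-1])=z\,h(F,G)$. It is not additive for triangles. Lemma \ref{lExt} shows that it vanishes on semiorthogonal pairs and that it counts morphisms out of projections of points. The task is to bound its rank. We first show that such projections are locally determined by their generic structure along $Z$.

\begin{lem}\label{lLocal}
Let $R$ be the local ring of a closed point of $X$. Let $F\in\Db(R)$ have support of dimension at most one, and assume that $\Ext^\bullet_R(F,F)$ is pure. Then
\[
F\simeq\bigoplus_{i=1}^rR/(d_i)[n_i]\qquad\text{with}\quad d_1\mid d_2\mid\dots\mid d_r .
\]
In particular, among such objects $F$ is determined up to isomorphism by its localizations at the primes of height one.
\end{lem}

\begin{proof}
Represent $F\neq0$ by a minimal free complex, and regard its differential $\partial$ as one square matrix. It has size $2r$ and rank $r$ for some $r$. Let $I_m$ be the ideal of $m\times m$ minors of $\partial$. Put $J=I_r\prod_{m<r}I_m^2$, and let $g$ be the greatest common divisor of $J$.

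Let $R\to\mathfrak{o}$ be a homomorphism to a discrete valuation ring, with valuation $v$, such that $J\mathfrak{o}\ne0$. Then $F_{\mathfrak{o}}=F\otimes\mathfrak{o}$ is a sum of $r$ complexes $\mathfrak{o}\to\mathfrak{o}$ whose differentials have valuations $a_1\le\dots\le a_r$. We have $v(I_m)=a_1+\dots+a_m$, so
\begin{equation}\label{eLength}
\operatorname{length}\Ext^\bullet_{\mathfrak{o}}(F_{\mathfrak{o}},F_{\mathfrak{o}})=2\sum_{i,j}\min(a_i,a_j)=2v(J).
\end{equation}
Thus $E=\Ext_R^\bullet(F,F)$ has length $2v_{\mathfrak p}(g)$ at each prime $\mathfrak p$ of height one.

Now take $\mathfrak{o}=R/(s)$ for a regular parameter $s$ prime to $g$. As $E$ is pure, $s$ is not a zero divisor on $E$. So the left side of \eqref{eLength} is
\[
\operatorname{length}E/sE=\sum_{\mathfrak p}\operatorname{length}(E_{\mathfrak p})\cdot\operatorname{length}R/(\mathfrak p,s)=2v(g).
\]
Hence $v(J)=v(g)$, that is, $J=(g)$. It follows that each $I_m$ is principal.

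Write $I_1=(d_1)$ and $\partial=d_1\partial'$. Then $\partial'$ is a differential with an invertible entry, so it splits off a summand $R\xrightarrow{1}R$. Therefore $F$ splits off $R\xrightarrow{d_1}R$, and the differential of the complement is divisible by $d_1$. The decomposition follows by induction on $r$. In each degree the elements $d_i$ form a chain under divisibility, so they are determined by the elementary divisors at the primes of height one.
\end{proof}

\begin{lem}\label{lPaste}
Let $F_1,F_2,G_1,G_2$ be supported on a curve $Z$, and let $P,P'\subset Z$ be disjoint finite sets. Assume that $F_1,F_2$ have isomorphic localizations at all closed points outside $P$, and $G_1,G_2$ at all closed points outside $P'$. Then
\[
h(F_1,G_1)-h(F_2,G_1)=h(F_1,G_2)-h(F_2,G_2).
\]
\end{lem}

\begin{proof}
Two complexes which are isomorphic at each point of a finite set are isomorphic on a neighbourhood of that set. Indeed, on an affine neighbourhood the Chinese remainder theorem gives a morphism which is congruent to the local isomorphisms modulo the maximal ideals, and Nakayama's lemma applies to its cone.

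So there is an isomorphism $\varphi\colon F_1|_U\to F_2|_U$ on an open set $U\supset P'$ which meets every component of $Z$. The set $S=Z\setminus U$ is finite and disjoint from $P'$. Hence there is also an isomorphism $\psi\colon G_1\to G_2$ on a neighbourhood of $S$.

For $j=1,2$, the map $\varphi$ identifies $\cE^i(F_1,G_j)$ and $\cE^i(F_2,G_j)$ outside $S$. For large $m$ this identification extends to a homomorphism $I_S^m\,\cE^i(F_1,G_j)\to\cE^i(F_2,G_j)$. The difference of the two Euler characteristics is therefore a signed sum of lengths of sheaves supported on $S$. It depends only on the two sheaves and their identification near $S$. By means of $\psi$, these data are the same for $j=1$ and $j=2$.
\end{proof}

\begin{prop}\label{pBound}
Let $X$ be any smooth projective surface, and let $\sum m_CC$ be an effective divisor with support $Z$. Assume that near $Z$ its ideal is generated by functions which are regular on a neighbourhood of $Z$. Then a semiorthogonal sequence $\cA_1,\dots,\cA_N$ of nonzero admissible subcategories supported on $Z$ has length $N\le2\ell$, where $\ell=\sum m_C$.
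\end{prop}

\begin{proof}
Choose disjoint finite sets $P,P'\subset Z$, each meeting every component of $Z$. Put
\[
T_i=\pr_{\cA_i}\cO_P,\qquad T'_i=\pr_{\cA_i}\cO_{P'} .
\]
By Lemma \ref{lPoints}, $T_i'\ne0$ and its support meets $P$. Lemma \ref{lExt} gives
\[
h(T_j,T_i')=0\quad(j>i),\qquad h(T_i,T_i')=\sum_n\dim\Ext^n(\cO_P,T_i')\,z^n\ne0 .
\]
So the matrix $(h(T_j,T_i'))$ defines a sesquilinear form on $\IZ[z^{\pm1}]^N$ which is nondegenerate over $\IQ(z)$.

A function on a neighbourhood of $Z$ defines an endomorphism of $T_i$. If the function vanishes on $P$, this endomorphism is zero, because $\Hom(T_i,T_i)=\Hom(\cO_P,T_i)$. Hence, at the generic point of $C$, the object $T_i$ is a sum of shifts of the cyclic modules of lengths $1,\dots,m_C$. Record their multiplicities, with $z$ standing for the shift $[-1]$. This defines a linear map $\IZ[z^{\pm1}]^N\to\IZ[z^{\pm1}]^{\ell}$. Let $V$ be its kernel, and define $V'$ in the same way from the $T_i'$. Both have rank at least $N-\ell$.

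Separate the positive and the negative coefficients of an element of $V$. It becomes a formal difference $F_1-F_2$ of direct sums of shifts of the $T_i$, and $F_1,F_2$ are isomorphic at the generic points of $Z$. Outside $P$ all sheaves $\cE^\bullet(T_j,T_i)$ are pure: use part (1) of Lemma \ref{lExt} for $j>i$, part (2) for $j<i$, and part (3) for $j=i$. By Lemma \ref{lLocal}, $F_1$ and $F_2$ are isomorphic at every closed point outside $P$. The same holds for $V'$ and $P'$.

Lemma \ref{lPaste} now says that $V$ and $V'$ are orthogonal. By nondegeneracy, $2(N-\ell)\le N$.
\end{proof}

\begin{thm}\label{tNoether}
Let $X$ be a smooth projective surface with $p_g>0$ or $q>0$. A semiorthogonal decomposition of $\Db(X)$ has at most $2\ell(X)+2$ nonzero components. In particular, $\Db(X)$ has the Noetherian property.
\end{thm}

\begin{proof}
Either $\kappa(X)\ge0$, or $X$ is ruled over a curve of positive genus. Consider the sum of the one-dimensional fibres of $X\to X_{\min}$ in the first case, and the sum of the singular fibres in the second. This divisor satisfies the hypothesis of Proposition \ref{pBound}. By Propositions \ref{pNonRuled} and \ref{pRuled}, it supports all components except at most two. Finally, a chain of admissible subcategories with $N$ strict inclusions gives a decomposition with at least $N$ nonzero components.
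\end{proof}

\begin{cor}
On such a surface, every semiorthogonal decomposition of an admissible subcategory can be refined to a maximal one.\qed
\end{cor}

\begin{remark}
For a nonrational surface with $p_g=q=0$ the same proof bounds the number of torsion components by $2\ell(X)$. What is missing there is a bound for the components of full support.
\end{remark}

\section{Exceptional objects on reduced fibres}\label{sReduced}

In this section $f\colon X\to W$ is a birational morphism of smooth projective surfaces. Its exceptional locus is a single fibre $Z=f^{-1}(w)$, which we assume to be reduced.

\begin{prop}\label{pAlternative}
Let $\cA$ be admissible with $\Supp\cA=Z$, and let $\cC$ be either $\cA$ or $\cA^\perp$. Then $\cC$ contains an exceptional object supported on $Z$, or else $\cC=\cA^\perp\simeq\Db(W)$.
\end{prop}

The proof occupies the rest of the section. We restrict a projection to a nodal curve, determine the syzygies over its endomorphism algebra by a computation at the nodes, and compare their dimensions.

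\begin{notation}
Put $\cD={}^\perp\cC$. The supports of both $\cC$ and $\cD$ contain $Z$. Let $x$ be a general function vanishing at $w$, defined on a small affine neighbourhood $W^\circ$. Its zero scheme on $f^{-1}(W^\circ)$ is a connected nodal curve $Y=Z\cup Y_0$, where the strict transform $Y_0$ meets $Z$ in one point $p_0$. Let $j\colon Y\to X$ be the inclusion.

Choose a general very ample curve $H\subset X$, and shrink $W^\circ$ so that $H\cap Y=H\cap Z$. Put
\[
T=\mathrm{L}j^*\pr_{\cC}\cO_H .
\]
This is a perfect complex on $Y$ with support in $Z$. The functor $j_*\mathrm{L}j^*$ is the cone of multiplication by $x$. Applying it to the projection triangle of $\cO_H$ gives $j_*T=\pr_{\cC}\cO_{H\cap Z}$.

We write $\thick(T)$ for the smallest triangulated subcategory containing $T$ and closed under direct summands. Let
\[
\Lambda=\Ext^\bullet_Y(T,T),\qquad\cR=\cE^\bullet_Y(T,T).
\]
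Modules over these graded algebras are finitely generated graded right modules. Homomorphisms are homogeneous of any degree, and we do not distinguish a module from its shifts.
\end{notation}

\begin{lem}\label{lCurve}
Let $F\in\thick(T)$.
\begin{enumerate}
\item The cohomology sheaves of $F$ are locally free on the smooth locus of $Y$.
\item The sheaf $\cE_Y^\bullet(T,F)$ is pure and has no $H^1$. Its space of sections $\Ext^\bullet_Y(T,F)$ is, up to shift, the sum of the fibres of $\cH^\bullet(F)$ at the points of $H\cap Z$.
\item Let $R=k[[u,v]]/(uv)$ be the complete local ring of a node. After possibly exchanging $u$ and $v$, the complex $T_R$ is a sum of shifts of $R$ and of $K=[R\xrightarrow{u}R]$, placed in degrees $-1,0$. The summand $R$ occurs at every node except $p_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $D\in\cD$ whose support contains $Z$. At a smooth point of $Y$ on $Z$, the complex $\mathrm{L}j^*D$ has a free summand. So $\cH^\bullet(F)$ is locally a summand of $\cE_Y^\bullet(\mathrm{L}j^*D,F)=\cE^\bullet_X(D,j_*F)$, which is pure.

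(2) Apply Lemma \ref{lExt}(3) with $Q=\cO_H$ and $G=j_*F$. Purity at the points of $H$ follows from (1).

(3) Near a node, $\pr_{\cC}\cO_H$ is supported on $Z$ and is isomorphic to an object of $\cD$. By Lemmas \ref{lExt}(1) and \ref{lLocal} it is a sum of shifts of modules $\cO/(u^av^b)$, where $x=uv$ and the monomials form a chain under divisibility. We may thus assume that no pure power of $v$ occurs. A summand with $a,b>0$ restricts to $R\oplus R[1]$. A summand with $b=0$ contributes $R/(u^a)$ to $\cR$, and purity forces $a=1$. Finally, $\Supp T=Z$ by (1) and Lemma \ref{lPoints}, whereas $K$ is supported on one branch only.
\end{proof}

\begin{lem}\label{lFlat}
The functor $M\mapsto\widetilde M=M\otimes_\Lambda\cR$ is exact and takes pure values. For $i\ge2$ it induces isomorphisms
\[
\Ext^i_\Lambda(M,M')\simeq\bigoplus_{p\ \mathrm{node}}\Ext^i_{\cR_p}(\widetilde M_p,\widetilde M'_p).
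\]
Moreover, $\Ext^\bullet_Y(T,F)\otimes_\Lambda\cR=\cE^\bullet_Y(T,F)$ for $F\in\thick(T)$.
\end{lem}

\begin{proof}
Let $\varphi$ be a morphism in $\thick(T)$ with $\Ext^\bullet(T,\varphi)=0$. By Lemma \ref{lCurve}(1), applied to the cone, $\cH^\bullet(\varphi)$ has locally constant rank on the smooth locus. This rank is zero by Lemma \ref{lCurve}(2). Hence $\cE^\bullet(T,\varphi)$ vanishes generically, and so everywhere by purity. Passing to cones, we see that a morphism which is surjective on $\Ext^\bullet(T,-)$ is surjective on $\cE^\bullet(T,-)$.

Projective $\Lambda$-modules correspond to summands of sums of shifts of $T$. Realize a presentation of $M$ by a morphism $T^1\to T^0$ of such objects, with cone $F$. Choose a third one with a map $T^2\to F[-1]$ which is surjective on $\Ext^\bullet(T,-)$. Then $T^2\to T^1\to T^0$ becomes exact under both $\Ext^\bullet(T,-)$ and $\cE^\bullet(T,-)$. So $\Tor_1^\Lambda(M,\cR)=0$, and $\widetilde M\subset\cE^\bullet(T,F)$ is pure. The last assertion of the lemma follows, since both sides are cohomological in $F$ and agree for $F=T$.

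As $H^1(\cR)=0$, we have $H^1(\widetilde M')=0$, and then $H^0(\widetilde M')=M'$. Resolving $M$ by projectives gives $\RHom_\Lambda(M,M')=\mathrm{R}\Gamma\,\sRHom_{\cR}(\widetilde M,\widetilde M')$. Away from the nodes $\cR$ is a matrix algebra, so pure modules are locally projective there. The formula follows.
\end{proof}

By Lemma \ref{lCurve}(3), the completion of $\cR$ at a node is graded Morita equivalent to $\Gamma=\Ext_R^\bullet(S,S)$, where $S$ is $R$, $R\oplus K$ or $K$. Let $\alpha\colon R\to K$ and $\beta\colon K\to R[1]$ be the canonical maps, and put $\varepsilon=\alpha\beta$. Let $\eta\colon K\to K[-1]$ be multiplication by $v$ from $K^0$ to $K^{-1}$. We have $H^0(K)=R/(u)$, $H^{-1}(K)=vR$ and $\beta\eta\alpha=v$. One reads off that $\Gamma$ is a completed path algebra with relations:
\[
\begin{array}{c|l|l}
S&\text{arrows}&\text{relations}\\\hline
R&u,\ v&uv=vu=0\\
R\oplus K&u,\ \alpha,\ \beta,\ \eta&u\beta=\beta\alpha=\alpha u=0,\quad\eta^2=0\\
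K&\varepsilon,\ \eta&\varepsilon^2=\eta^2=0
\end{array}
\]
For each arrow $\gamma$ there is exactly one arrow $\sigma\gamma$ such that $\gamma\cdot\sigma\gamma$ is a relation. The permutation $\sigma$ has the cycles $(u\,v)$ in the first row, $(u\,\beta\,\alpha)(\eta)$ in the second, and $(\varepsilon)(\eta)$ in the third. The following facts are familiar for nodal orders and gentle algebras, compare \cite{BD,Kal}.

\begin{lem}\label{lOrder}
The first syzygy of a pure $\Gamma$-module is a sum of modules $\gamma\Gamma$. We have $\Omega(\gamma\Gamma)=(\sigma\gamma)\Gamma$ and $\Ext^{>0}(\gamma\Gamma,\Gamma)=0$. Modulo maps factoring through projectives, the only homomorphisms between the modules $\gamma\Gamma$ are the scalar endomorphisms.
\end{lem}

\begin{proof}
Split each vertex in two so as to separate the relations. This embeds $\Gamma$, with finite colength, in a product $\Gamma'$ of completed path algebras of oriented cycles. The order $\Gamma'$ is hereditary, has the same radical $\bigoplus\gamma\Gamma$ as $\Gamma$, and has the $\gamma\Gamma$ as its indecomposable projectives. The kernel of a projective cover $P\to L$ lies in the $\Gamma'$-module $\rad P$. If $L$ is pure, the kernel is stable under $\Gamma'$, and hence projective over $\Gamma'$.

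The minimal resolution of $\gamma\Gamma$ has the differentials $\sigma\gamma,\sigma^2\gamma,\dots$, and its dual is exact in positive degrees by left-right symmetry. A homomorphism $\gamma\Gamma\to\delta\Gamma$ sends $\gamma$ to a combination of paths of the form $\delta\cdots\gamma$. The contribution of the paths of length greater than one extends to $\Gamma$.
\end{proof}

Let $\Sigma$ be the set of isomorphism classes of indecomposable nonprojective $\Lambda$-modules which embed into projective ones. Lemmas \ref{lFlat} and \ref{lOrder} give $\Ext^{>0}_\Lambda(G,\Lambda)=0$ for $G\in\Sigma$. So the homomorphisms $G\to G'$ modulo projectives are identified with $\Ext^2_\Lambda(G,\Omega^2G')$, and they can be computed at the nodes. We conclude:
\begin{itemize}
\item The sheaf $\widetilde G$ has exactly one nonprojective local summand $\gamma\Gamma$, at exactly one node. We call this node and this arrow the \emph{type} of $G$.
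\item The type determines $G$. A homomorphism between members of $\Sigma$ which is not an isomorphism factors through a projective.
\item The operator $\Omega$ permutes the finite set $\Sigma$ and acts on types by $\sigma$.
\end{itemize}
Write $G^+=\Omega^{-1}G$, and let
\[
0\to G\to P_G\to G^+\to0
\]
be the projective cover of $G^+$. We call $G$ \emph{large} if $\dim_k G\ge\dim_k G^+$.

\begin{lem}\label{lCount}
\begin{enumerate}
\item For each indecomposable summand $P$ of $P_G$, the module $G$ is a direct summand of $\rad P$.
\item If $G$ is large, then $P_G$ is indecomposable, it determines $G$ among the large modules, and $\Hom^\bullet(P_G,G^+)=k$.
\item Each $\Omega$-orbit contains exactly one large module, and each indecomposable projective is $P_G$ for a large $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $P_G\to P$ maps $G$ into $\rad P$, which is a sum of projectives and members of $\Sigma$. Suppose that $G\to\rad P$ is not split injective. Then it factors through a projective, so it extends to a map $P_G\to\rad P$. Subtracting this extension from the projection gives a surjection $G^+\to P$, which is impossible.

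(2) By (1), each indecomposable summand of $P_G$ has dimension greater than $\dim G\ge\frac12\dim P_G$. So $P_G$ is indecomposable, and $G$ is the only indecomposable summand of its radical of dimension at least $\frac12\dim P_G$.

Let $I$ be the image of a nonzero map $P_G\to\rad G^+$. Then $I\in\Sigma$ has projective cover $P_G$, and $\dim I<\dim G^+$. So $\Omega I$ is a second large module with the same projective, a contradiction. Hence $\Hom^\bullet(P_G,G^+)=k$.

(3) Let $P_1,\dots,P_n$ be the indecomposable projectives. Define the signed dimension vector of a module by
\[
\sdim M=\Bigl(\sum_i(-1)^i\dim\Hom^i(P_m,M)\Bigr)_m\in\IZ^n .
\]
A perfect complex on $Y$ supported on $Z$ has rank zero on $Y_0$, hence on every component. By Riemann-Roch on a compactification of $Y$, the Euler pairing of two such complexes vanishes. Thus $\sdim P_m=0$ for all $m$.

It follows that $\sdim(P_m/\rad P_m)=-\sdim\rad P_m$. So the vectors $\sdim G$ with $G\in\Sigma$ span $\IZ^n$. Up to sign they are constant on orbits, so there are at least $n$ orbits. Each orbit contains a large module, and by (2) there are at most $n$ large modules.
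\end{proof}

The next step produces a $\IP^{\infty,2}$-object on $Y$. That such objects have exceptional direct images was observed by Kuznetsov and Shinder \cite{KS}.

\begin{lem}\label{lExceptional}
If $\Sigma$ contains an orbit of type $(\eta)$ or $(u\,v)$, then $\cC$ contains an exceptional object supported on $Z$.
\end{lem}

\begin{proof}
By Lemma \ref{lCount}(2), the orbit contains a module $G$ with $\End^\bullet(G)=k$. Its higher self-extensions are computed at the node, so $\Ext_\Lambda^{\bullet}(G,G)=k[\theta]$. For type $(\eta)$ the class $\theta$ lies in $\Ext^1$ and has internal degree $1$. For type $(u\,v)$ it lies in $\Ext^2$ and has internal degree $0$. In both cases its total degree is $2$.

The obstructions to realizing $G$ as the cohomology of a DG-module over $\mathbf{\Lambda}=\RHom_Y(T,T)$ lie in the groups $\Ext^i_\Lambda(G,G)$ with $i\ge3$, in total degree $2$; see \cite[App.~A]{BKS}. They vanish. Let $\mathbf G$ be such a DG-module, and put $U=\mathbf G\otimes^{\mathrm L}_{\mathbf\Lambda}T$. Since $T$ is compact, tensoring with it is fully faithful. The spectral sequence from $\Ext_\Lambda^\bullet(G,G)$ degenerates for parity reasons. Hence $\Ext^\bullet_Y(U,U)=k[\theta]$ with $\deg\theta=2$.

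The cohomology sheaves of $U$ are the limit of a spectral sequence starting from
\[
\Tor_i^\Lambda(G,\cH^\bullet(T))=\Tor_i^{\cR}(\widetilde G,\cH^\bullet(T)).
\]
For $i>0$ these sheaves are supported at the node of $G$. There they are computed by the periodic complex $\cdots\to R\xrightarrow{u}R\xrightarrow{v}R\to\cdots$ in the case $(u\,v)$. In the case $(\eta)$ they are computed by $\eta$ acting on $H^\bullet(K)$, and $\eta$ maps $H^0(K)$ isomorphically onto $H^{-1}(K)$. Both complexes are exact. So $U$ has bounded coherent cohomology, supported on $Z$.

The object $E=j_*U$ is built from $j_*T$ by shifts, sums and cones. Hence $\RHom(\cD,E)=0$ and $E\in\cC$. The triangle $U[1]\to\mathrm{L}j^*E\to U\xrightarrow{\kappa}U[2]$ shows that $\RHom_X(E,E)$ is the cone of multiplication by $\kappa\in k\theta$ on $\RHom_Y(U,U)$. It is finite-dimensional because $X$ is smooth and projective. So $\kappa\ne0$, and $\RHom_X(E,E)=k$.
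\end{proof}

\begin{lem}\label{lPointlike}
If $\Sigma$ contains no orbit of type $(\eta)$ or $(u\,v)$, then there is an object $N\in\cC$ such that
\[
\sum_i\dim\Ext^i(N,N)\,z^i=1+2z+z^2
\]
and such that $\thick(N)$ consists of all objects of $\cC$ supported on $Z$.
\end{lem}

\begin{proof}
Every orbit has type $(u\,\beta\,\alpha)$, except possibly a single one of type $(\varepsilon)$ at $p_0$. Let $T_G$ be the object corresponding to $P_G$. Define the \emph{width} of an orbit as $\dim G-\dim G^+$, where $G$ is its large member.

Consider an orbit $G_1$, $G_2=G_1^+$, $G_3=G_2^+$ with $G_3$ large. Then $\dim G_1<\dim G_2<\dim G_3$. The composition $\varphi\colon P_{G_1}\to G_2\to P_{G_2}$ has kernel $G_1$ and cokernel $G_3$. Let $F$ be the cone of the corresponding map $T_{G_1}\to T_{G_2}$. Then $M=\Ext^\bullet(T,F)$ lies in an exact sequence $0\to G_3\to M\to G_1\to0$.

At the node of the orbit, $\widetilde\varphi$ is a projective presentation of $\widetilde G_3$. So it is a direct sum of identities, zero maps, and one of the arrows $u,\alpha,\beta$. The cones of these arrows are shifts of $K$ or $R$. Thus $\widetilde M$ is projective at the node, and the sequence does not split. Since $\Ext^1_\Lambda(G_1,G_3)$ is one-dimensional, $M\simeq P_{G_3}$. Therefore $F\simeq T_{G_3}$.

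Now let $P$ be an indecomposable summand of $P_{G_i}$, where $i=1$ or $2$. By Lemma \ref{lCount}, $P=P_{G'}$ for a large $G'\ne G_i$, and $G'\oplus G_i$ is a summand of $\rad P$. Hence
\[
\dim G'+\dim G_i<\dim P=\dim G'+\dim G'^+\le\dim G_i+\dim G_{i+1}.
\]
This gives $\dim G'^+>\dim G_1$ and $\dim G'<\dim G_3$. So $T_{G_3}$ is generated by objects belonging to orbits of smaller width. By induction, the orbit $\{G\}$ of type $(\varepsilon)$ exists, and $T\in\thick(T_G)$.

By Lemma \ref{lCount}(2), $\End^\bullet(P_G)$ is spanned by the identity and by $P_G\to G^+\simeq G\to P_G$, which has degree $\deg\varepsilon=1$. Put $N=j_*T_G$. As $\Ext^2_Y(T_G,T_G)=0$, we have $\mathrm{L}j^*N\simeq T_G\oplus T_G[1]$. This gives the stated dimensions. Also $j_*T\in\thick(N)$.

It remains to see that $\thick(j_*T)$ contains all objects of $\cC$ supported on $Z$. Consider the localizing subcategory of $\mathrm{D}_{\mathrm{qc}}(X)$ formed by the objects $F$ supported on $Z$ with $\RHom(\cD,F)=0$. By \cite[Thm.~2.1]{Nee}, it suffices to show that $j_*T$ generates it. Suppose that $\RHom(j_*T,F)=\RHom(\cO_{H\cap Z},F)$ vanishes. Then $F$ has no local cohomology along $H$. For $D\in\cD$ we get
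\[
0=\RHom(D,F)=\mathrm{R}\Gamma(X\setminus H,D^\vee\otimes F).
\]
Since $X\setminus H$ is affine, $D^\vee\otimes F=0$. Choosing $D$ with $Z\subset\Supp D$ gives $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pAlternative}]
By Lemma \ref{lExceptional} we may assume that we are in the situation of Lemma \ref{lPointlike}. Call a complex \emph{simple} if it has no negative self-extensions and only scalar endomorphisms. The iterated extensions of $N$ form the heart of a bounded t-structure on $\thick(N)$. Every nonzero object of this heart has $N$ as a subobject and as a quotient. Hence the simple complexes in $\thick(N)$ are the shifts of $N$. Likewise, a simple complex supported at one point is a shifted skyscraper sheaf.

Let $\mathfrak M$ be the algebraic space of simple complexes on $X$, see \cite{Ina,Lie}. Its tangent and obstruction spaces are $\Ext^1$ and $\Ext^2$. Take an affine \'etale neighbourhood $(V,0)$ of $[N]$ with a universal family $\cN$. After shrinking $V$, every $\cN_t$ lies in $\cC$ and is supported in $f^{-1}(W^\circ)$. Functions on $W^\circ$ act on $\cN$ by scalars. This defines a morphism $g\colon V\to W^\circ$ such that $\cN_t$ is supported on $f^{-1}(g(t))$.

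If $g(t)=w$, then $\cN_t$ is a shift of $N$. So we may assume $g^{-1}(w)=\{0\}$. At all other points $\cN_t$ is a shifted skyscraper sheaf and $g$ is \'etale. Such points accumulate at $0$, because $\dim_0V\ge2-1$. In particular, $\cC$ is not supported on $Z$, so $\cC=\cA^\perp$. Moreover, $V$ has dimension two at $0$ and a two-dimensional tangent space there. So $V$ is smooth, and $g$ is \'etale by purity of the branch locus.

We may take $V$ connected, so that all skyscraper sheaves in the family have the same shift $m$. Then $N$ and the objects $\cO_y[m]$ with $y\notin Z$ form an open subspace of $\mathfrak M$. It maps to $W$ by an \'etale bijection, hence isomorphically. The obstruction to a universal family is a Brauer class on $W$. It vanishes on $W\setminus\{w\}$, and so it is zero.

By the criterion of Bondal and Orlov \cite[Thm.~1.1]{BO}, the universal family defines a fully faithful functor $\Db(W)\to\Db(X)$. It sends all skyscraper sheaves into $\cC$, so its image lies in $\cC$. An object of $\cC$ in the right orthogonal of the image is supported on $Z$ and is orthogonal to $N$. It vanishes by Lemma \ref{lPointlike}.
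\end{proof}

\section{The Jordan-H\"older theorem}\label{sJH}

\begin{thm}\label{tJH}
Let $X$ be a smooth projective surface with $\kappa(X)\ge 0$ and with $p_g>0$ or $q>0$. Assume that the fibres of $X\to X_{\min}$ are reduced. Then every maximal semiorthogonal decomposition of $\Db(X)$ consists of one component equivalent to $\Db(X_{\min})$ and of $\rho(X)-\rho(X_{\min})$ exceptional objects. In particular, $\Db(X)$ has the Jordan-H\"older property.
\end{thm}

\begin{proof}
In a factorization $X\to W\to X_{\min}$ through a smooth surface, both morphisms have reduced fibres. We argue by induction on $\rho(X)$.

By Proposition \ref{pNonRuled}(1), exactly one component of a given maximal decomposition is not torsion. Mutating it to the left end does not change its equivalence class. So we may write
\[
\Db(X)=\langle\cB,\cA_1,\dots,\cA_N\rangle
\]
with all $\cA_i$ torsion. Each $\cA_i$ is indecomposable, so it has connected support. By Propositions \ref{pNonRuled}(2) and \ref{pAlternative} it contains an exceptional object, and hence it is generated by that object.

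If $N=0$, then $\Db(X)$ is indecomposable, so $X$ is minimal. Otherwise let $Z$ be a connected component of the support of $\langle\cA_1,\dots,\cA_N\rangle$. The $\cA_i$ supported on $Z$ are completely orthogonal to the other $\cA_j$, so we may assume that they are $\cA_{m+1},\dots,\cA_N$. Let $\cA$ be the subcategory which they generate. Then
\[
\cA^\perp=\langle\cB,\cA_1,\dots,\cA_m\rangle ,
\]
and every object of $\cA^\perp$ supported on $Z$ lies in $\cB$. No such object is exceptional, since $\cB$ is indecomposable and not torsion.

By Propositions \ref{pNonRuled}(2) and \ref{pAlternative}, $\cA^\perp\simeq\Db(W)$, where $X\to W$ contracts $Z$. The induction hypothesis applies to the decomposition of $\cA^\perp$ above. It gives $\cB\simeq\Db(X_{\min})$, because the other components are generated by exceptional objects and $\Db(X_{\min})$ is not. Additivity of Hochschild homology gives $N=\rho(X)-\rho(X_{\min})$. The Noetherian property is Theorem \ref{tNoether}.
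\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{tJH}.
\begin{enumerate}
\item Every exceptional sequence on $X$ extends to one of length $\rho(X)-\rho(X_{\min})$, whose orthogonal complement is equivalent to $\Db(X_{\min})$.
\item The category $\Db(X)$ contains no phantom or quasi-phantom.
\item The Clemens-Griffiths component of any maximal decomposition, in the sense of \cite{BBS}, is equivalent to $\Db(X_{\min})$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (2), refine the decomposition given by the subcategory and its orthogonal complement to a maximal one. All pieces in Theorem \ref{tJH} have nonzero Hochschild homology. For (3), recall that on a surface the Clemens-Griffiths component is generated by the pieces which are not generated by an exceptional object.
\end{proof}

Statements (1) and (2) both fail for the classical Godeaux surface by \cite{BBS}. Since that surface is minimal, the hypothesis on $p_g$ and $q$ cannot be removed from Theorem \ref{tJH}.

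\end{document}
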